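\documentclass[aps,physrev,reprint,raggedbottom]{revtex4-2}
\usepackage{amsmath}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\begin{document}

\title{Gallium, Borexino and XENONnT Rates Constrain the \texorpdfstring{$\nu_1$ and $\nu_2$}{nu1 and nu2} Pseudo-Dirac Splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recent recast of the XENONnT solar-neutrino spectrum excludes $5.9\times10^{-13}\lesssim\delta m_1^2/\mathrm{eV}^2\le10^{-11}$ when only the first mass eigenstate is pseudo-Dirac. We combine the XENONnT, gallium and Borexino rates, take the solar mixing angle from JUNO, and allow all three states to be split. With the same $2\sigma$ criterion we exclude $5.3\times10^{-13}\le\delta m_1^2/\mathrm{eV}^2\le10^{-9}$, whatever the other two splittings are. For the second state we exclude $1.2\times10^{-12}\le\delta m_2^2/\mathrm{eV}^2\le2\times10^{-11}$, apart from a window at $(1.1$--$1.4)\times10^{-11}\,\mathrm{eV}^2$. This reaches a factor of about 17 below the existing limit on $\delta m_2^2$. The proposed solution at $\delta m_2^2\simeq1.5\times10^{-11}\,\mathrm{eV}^2$ has $\Delta\chi^2\gtrsim7$ in these data. A splitting common to all three states must lie below $4.7\times10^{-13}\,\mathrm{eV}^2$.
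\end{abstract}

\maketitle

\section{Introduction}

The solar $pp$ flux is predicted to better than one percent~\cite{B16}, and it reaches us over $1\,$AU with energies below $0.43\,$MeV. A measurement of its absolute size is therefore a test of neutrino disappearance at very large $L/E$.

Such disappearance occurs if neutrinos are pseudo-Dirac. A small Majorana mass then turns each Dirac state into a maximally mixed active--sterile pair with mass-squared splitting $\delta m_i^2$~\cite{PD}. Solar data have been used to study this possibility in Refs.~\cite{GHJ,Anamiati,Chen,AF}, and the reach of future $pp$ measurements was forecast in Refs.~\cite{DARWIN,Franklin}.

De Gouv\^ea, Huang and Jenkins obtained $\delta m_1^2<1.1\times10^{-12}\,\mathrm{eV}^2$ at $2\sigma$~\cite{GHJ}. Ansarifard and Farzan fitted Borexino and Super-Kamiokande data with $\theta_{12}$ free, and found $\delta m_1^2<1.5\times10^{-12}\,\mathrm{eV}^2$ and $\delta m_2^2<2\times10^{-11}\,\mathrm{eV}^2$~\cite{AF}. They also reported a solution at $\delta m_2^2\simeq1.5\times10^{-11}\,\mathrm{eV}^2$, close to one noted in Ref.~\cite{GHJ}. The strongest constraint on $\delta m_1^2$ that we know of is due to Leone~\cite{Leone}, whose recast of the XENONnT spectrum~\cite{XENON} reaches $5.9\times10^{-13}\,\mathrm{eV}^2$. That analysis sets $\delta m_2^2=\delta m_3^2=0$. It stops at $10^{-11}\,\mathrm{eV}^2$ because the time-resolved exposure is not public, and it notes that a ${}^{14}$C background could weaken the result.

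Here we add the gallium~\cite{SAGE} and Borexino~\cite{BX} rates, and use the reactor value of $\theta_{12}$~\cite{JUNO} so that this angle cannot absorb a deficit. Every splitting lowers every rate, and each of the four measured rates lies above its standard prediction. We use this to bound the joint $\Delta\chi^2$ from below, one splitting at a time and over whole intervals. The limit on $\delta m_1^2$ improves by $10\%$ and no longer depends on the other splittings. Most of the previously allowed range of $\delta m_2^2$ above $10^{-12}\,\mathrm{eV}^2$ is excluded. The calculation uses published rates and short sums, with no simulation or event-level fit.

\section{Pseudo-Dirac solar neutrinos}
\subsection{Three-Pair Model}

We allow three independent splittings $0\le\delta m_i^2\le10^{-9}\,\mathrm{eV}^2$. Above this range Earth matter effects become important~\cite{GHJ}. Energies are in MeV unless stated otherwise, and we define
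\begin{equation}
u=\frac1E,\qquad a_i=\frac{\delta m_i^2L}{4}=0.18953\,\frac{\delta m_i^2}{10^{-12}\,\mathrm{eV}^2}\frac{L}{\mathrm{AU}} .
\end{equation}
The $i$-th component is still active at Earth with probability~\cite{GHJ}
\begin{equation}
\label{eq:A}
A_i=\tfrac12\left[1+v(a_iu)\cos 2a_iu\right].
\end{equation}
The factor $v=2\sqrt{P_c(1-P_c)}$ describes the active--sterile level crossing in the outer Sun. The crossing probability $P_c$ in Eq.~(III.7) of Ref.~\cite{GHJ} gives $v(au)\simeq\operatorname{sech}(7\times10^{-4}au)$. For $\delta m_i^2\le2\times10^{-11}\,\mathrm{eV}^2$ we may set $v=1$, so that $1-A_i=\sin^2a_iu$. For larger splittings we use only that $0\le v\le1$ and that $v$ decreases with $u$.

As in Ref.~\cite{Leone} we take $L=1\,$AU. The effect of the orbit is considered in Sec.~\ref{sec:like}.

\subsection{Solar Propagation}

We use $\sin^2\theta_{12}=0.3036\pm0.0064$ and $\Delta m^2_{21}=7.388\times10^{-5}\,\mathrm{eV}^2$~\cite{JUNO}, with $\sin^22\theta_{13}=0.0851$~\cite{DB}. Our splittings have no effect over reactor baselines. These values give $|U_{ei}|^2=(0.681,0.297,0.022)$.

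Adiabatic conversion prepares the three components with weights $p_{1,2}=\tfrac12\cos^2\theta_{13}(1\pm\cos2\theta_m)$ and $p_3=\sin^2\theta_{13}$, where
\begin{equation}
\cos2\theta_m=\frac{\cos2\theta_{12}-\beta}{\sqrt{(\cos2\theta_{12}-\beta)^2+\sin^22\theta_{12}}}
\end{equation}
and $\beta=2EV\cos^2\theta_{13}/\Delta m^2_{21}$. The production-averaged potential $V$ is $4.7\times10^{-12}\,$eV for $pp$ and $6.2\times10^{-12}\,$eV for ${}^7$Be neutrinos~\cite{HLS}. Hence
\begin{align}
p^{pp}(E=0.33)&=(0.664,\,0.314,\,0.022),\nonumber\\
p^{\rm Be}(E=0.862)&=(0.618,\,0.360,\,0.022).
\end{align}
The flavor probabilities at Earth are
\begin{equation}
\label{eq:P}
\begin{aligned}
P_e&=\sum_ip_i|U_{ei}|^2A_i,\\
P_{\mu\tau}&=\sum_ip_i\left(1-|U_{ei}|^2\right)A_i .
\end{aligned}
\end{equation}
With no splitting, $P_e=0.546$ for $pp$ and $0.529$ for ${}^7$Be.

\section{Combined rate recast}
\subsection{Measured and Predicted Rates}

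We use four measurements, labeled $X$, $G$, $B$ and $7$. All predictions refer to the B16-GS98 solar model~\cite{B16}.

\emph{XENONnT ($X$).} Leone finds a signal strength of $1.76$ with a relative width of $13.8\%$, that is $\pm0.243$, and multiplies the predicted signal by a nuisance factor $\eta=1\pm0.14$~\cite{Leone}. We adopt these values so that the two analyses can be compared. The signal is $89\%$ $pp$~\cite{XENON}, and about $9\%$ comes from the $862$-keV line.

\emph{Gallium ($G$).} The SAGE, GALLEX and GNO average is $66.1\pm3.1\,$SNU~\cite{SAGE}. Bahcall's cross sections~\cite{Bahcall} give unoscillated rates of $70.1$, $35.3$, $2.9$, $4.1$ and $13.1\,$SNU for $pp$, ${}^7$Be, $pep$, CNO and ${}^8$B neutrinos. With mean survival probabilities $0.546$, $0.529$, $0.52$, $0.52$ and $0.34$, the prediction is
\begin{equation}
\label{eq:Ga}
38.3+18.7+1.5+2.1+4.5=65.1\ \mathrm{SNU}.
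\end{equation}
The $862$-keV line supplies $18.1\,$SNU of this. We assign a theory error of $1.5\,$SNU, slightly above the upper error in the budget of Elliott and Robertson~\cite{ER}, and add the $6\%$ error on the ${}^7$Be flux separately.

The central value in Ref.~\cite{ER} is higher, $67.5\,$SNU. It is computed with $P_e=0.577$--$0.588$ for $pp$ and $0.555$ for ${}^7$Be, which we cannot reproduce from the same mixing parameters. Matter moves weight from $\nu_1$ to $\nu_2$, so Eq.~\eqref{eq:P} implies $P_e\le\sum_i|U_{ei}|^4=0.553$. Rescaling the $pp$ and ${}^7$Be entries of Ref.~\cite{ER} to our probabilities and ${}^7$Be flux gives $37.9+18.4+8.7=65.0\,$SNU. Equation~\eqref{eq:Ga} agrees with this and with the range $63$--$66\,$SNU in Ref.~\cite{SAGE}.

\emph{Borexino ($B$ and $7$).} In counts per day per 100 tonnes, the Phase-II $pp$ rate is $134\pm10^{+6}_{-10}$ and the ${}^7$Be rate is $48.3\pm1.1^{+0.4}_{-0.7}$. The predictions are $131.1$ and $47.9$~\cite{BX}, with about $46.0$ of the latter due to the $862$-keV line. We use the larger side of each systematic error.

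\subsection{Pseudo-Dirac Rate Deficits}

We assume that a fitted signal normalization scales with the signal rate inside the fitted energy window. This is exact for gallium. For the two scattering experiments it is an approximation, which we compare with the spectral fit of Ref.~\cite{Leone} below.

The $pp$ spectrum has the allowed shape $\lambda(E)\propto E^2Wp\,z/(e^z-1)$. Here $W=m_e+Q-E$ and $p$ are the positron energy and momentum, $z=2\pi\alpha W/p$, and $Q=0.4234$~\cite{Bahcall}. For scattering on electrons,
\begin{equation}
\frac{d\sigma}{dE_r}\propto g_L^2+g_R^2\Big(1-\frac{E_r}{E}\Big)^2-g_Lg_R\frac{m_eE_r}{E^2},
\end{equation}
with $g_R=0.231$ and $g_L=g_R\pm\frac12$ for $\nu_e$ and $\nu_{\mu,\tau}$. We average over the standard flavor mixture and integrate over the allowed recoils with $E_r>190\,$keV for Borexino and $3<E_r<140\,$keV for XENONnT. The $3$-keV cut represents the $1$-keV threshold together with the binding of the xenon $K$ and $L$ shells, which remove the equivalent of $(1+\frac{10}{54}\cdot4+\frac{2}{54}\cdot30)\,$keV of recoil range.

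For capture on gallium we take the shape $\sigma\propto W_e^2/[1-\exp(-2\pi Z\alpha W_e/p_e)]$. Here $Z=32$, and the electron has energy $W_e=m_e+E-0.2324$ and momentum $p_e$.

The $pp$ events of experiment $k$ are distributed in $u$ with a normalized density $K_k\propto E^2\lambda\sigma_k$, supported on $u\ge u_0=1/Q$. The mean conversion probabilities for $pp$ neutrinos and for the $862$-keV line are
\begin{equation}
\label{eq:S}
S_k(a)=\int du\,K_k\sin^2au,\qquad s(a)=\sin^2\frac{a}{0.862}.
\end{equation}

The substitution $u=u_0+y^2$ removes the square root at the endpoint. The trapezoidal rule in $y$ then gives $S_k=\sum_jw_{kj}\sin^2au_j$, with the XENONnT and gallium weights in Table~\ref{tab:kernel}. For the narrower Borexino density we use $y=0.1,0.2,\dots,0.7$, with weights $0.0193$, $0.0802$, $0.1564$, $0.2153$, $0.2310$, $0.1924$ and $0.1054$. At $a=0.1$, doubling the step changes $S_X$ by less than $0.5\%$, and the end correction to $S_G$ is about $0.5\%$.

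\begin{table}[t]
\caption{\label{tab:kernel}Event densities and weights $w=0.4\,yK$. The last gallium node represents the threshold, $y=1.393$, and has half weight. The $0.2\%$ of XENONnT events beyond the table are counted as unconverted.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$y$&$u$&$K_X$&$w_X$&$K_G$&$w_G$\\ \hline
0.2&2.402&0.295&0.0236&0.487&0.0390\\
0.4&2.522&0.529&0.0846&0.821&0.1313\\
0.6&2.722&0.607&0.1458&0.858&0.2060\\
0.8&3.002&0.558&0.1786&0.701&0.2245\\
1.0&3.362&0.444&0.1774&0.491&0.1963\\
1.2&3.802&0.306&0.1468&0.312&0.1496\\
1.4&4.322&0.174&0.0975&0.191&0.0535\\
1.6&4.922&0.095&0.0606&&\\
1.8&5.602&0.050&0.0361&&\\
2.0&6.362&0.026&0.0210&&\\
2.2&7.202&0.014&0.0120&&\\
2.4&8.122&0.007&0.0069&&\\
2.6&9.122&0.004&0.0039&&\\
2.8&10.202&0.002&0.0023&&\\
3.0&11.362&0.001&0.0013&&
\end{tabular}
\end{ruledtabular}
\end{table}

Component $i$ supplies a fraction $f_i=p_i\sigma_i/\sum_jp_j\sigma_j$ of a standard rate, where $\sigma_i=|U_{ei}|^2\sigma_e+(1-|U_{ei}|^2)\sigma_{\mu\tau}$. For $pp$ neutrinos, $(f_1,f_2)$ is $(0.763,0.225)$ in XENONnT, $(0.828,0.171)$ in gallium and $(0.753,0.237)$ in Borexino. These fractions vary by at most about $3\%$ across each density, and we hold them fixed. For the $862$-keV line they are $(0.797,0.202)$ in gallium and $(0.737,0.255)$ in both scattering experiments.

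Let $D_k$ be the standard prediction minus the pseudo-Dirac one, in the units of measurement $k$. By Eq.~\eqref{eq:P}, $D_k$ is a sum of non-negative terms, one for each pair and each solar source. Keeping only the first pair, the $pp$ source and the $862$-keV line gives
\begin{equation}
\label{eq:D1}
\begin{aligned}
D_X&\ge0.679\,S_X+0.066\,s,& D_B&\ge98.7\,S_B,\\
D_G&\ge31.7\,S_G+14.4\,s,& D_7&\ge33.9\,s,
\end{aligned}
\end{equation}
with all functions evaluated at $a_1$. Keeping the second pair instead gives, at $a_2$,
\begin{equation}
\label{eq:D2}
\begin{aligned}
D_X&\ge0.200\,S_X+0.023\,s,& D_B&\ge31.1\,S_B,\\
D_G&\ge6.55\,S_G+3.66\,s,& D_7&\ge11.7\,s.
\end{aligned}
\end{equation}
For a common splitting, $f_i$ is replaced by one.

To cover continuous ranges of $a$ we need lower bounds on the conversion probabilities. We use three.

\emph{(i) Endpoint bound.} Between consecutive zeros, $\sin^2$ has a single maximum. If $[a_-u,a_+u]$ contains no multiple of $\pi$, it follows that for all $a\in[a_-,a_+]$
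\begin{equation}
\label{eq:end}
\sin^2au\ge\min\{\sin^2a_-u,\ \sin^2a_+u\}.
\end{equation}
Otherwise we use zero. We insert this in Eq.~\eqref{eq:S}.

\emph{(ii) Averaging bound.} Let $K\ge0$ have a single peak of height $K^{\max}$, and write
\begin{equation}
Kv=\int_0^{K^{\max}}\!dt\int_0^1dt'\ \Theta(K-t)\,\Theta(v-t').
\end{equation}
Since $v$ is monotonic, the product of step functions selects an interval of $u$. The integral of $\cos2au$ over any interval has modulus at most $1/a$. Therefore
\begin{equation}
\label{eq:avg}
\left|\int du\,Kv\cos2au\right|\le\frac{K^{\max}}{a}.
\end{equation}
By Eq.~\eqref{eq:A}, the mean conversion probability is at least $\frac12-K^{\max}/(2a)$, whether or not $v=1$. Both densities in Table~\ref{tab:kernel} have a single peak, with $K_X^{\max}<0.61$ and $K_G^{\max}<0.88$.

\emph{(iii) Phase-resolved bound.} For the second pair at $a\ge2.1$ we also need the phase of the remaining oscillation. Put $x=u-u_0$ and $\tilde K=c\sqrt{x}\,e^{-bx}$, with $(c,b)=(1.60,1.29)$ for XENONnT and $(2.60,1.64)$ for gallium. The gamma integral gives $\int du\,\tilde K\cos2au=R\cos\phi$, where
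\begin{equation}
R=\frac{c\sqrt\pi}{2(b^2+4a^2)^{3/4}},\quad \phi=2au_0+\frac32\arctan\frac{2a}{b}.
\end{equation}
The amplitude $R$ decreases with $a$ and the phase $\phi$ increases.

We bound the remainder $K-\tilde K$ in two pieces. For XENONnT, quadrature gives $\int|K-\tilde K|\,du<0.015$ on $y\le1.6$. Beyond that point the remainder has a single peak of height $0.008$, so by Eq.~\eqref{eq:avg} it contributes at most $0.004$. For gallium, $\int|K-\tilde K|\,du<0.045$ on $y\le1.393$. Beyond that point $K=0$ and $\tilde K$ falls from $0.151$, contributing at most $0.072$. Thus
\begin{equation}
\label{eq:phase}
S_k\ge\tfrac12\left(1-R_k\cos\phi_k-\epsilon_k\right),
\end{equation}
with $\epsilon_X=0.02$ and $\epsilon_G=0.12$.

\subsection{Likelihood Analysis}
\label{sec:like}

We treat the errors as Gaussian. After profiling over $\eta$,
\begin{equation}
\label{eq:chi}
\begin{aligned}
\chi^2={}&\frac{(0.76+D_X)^2}{0.243^2+0.14^2(1-D_X)^2}\\
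&+\frac{(2.9+D_B)^2}{200}+r^TC^{-1}r,
\end{aligned}
\end{equation}
where $r=(1.0+D_G,\ 0.4+D_7)$. The gallium and ${}^7$Be measurements share the ${}^7$Be flux error, which we evaluate on the unsuppressed rates:
\begin{equation}
\begin{aligned}
C_{GG}&=3.1^2+1.5^2+(0.06\cdot18.7)^2=13.12,\\
C_{77}&=1.1^2+0.7^2+(0.06\cdot47.9)^2=9.96,\\
C_{G7}&=0.06^2\cdot18.7\cdot47.9=3.22 .
\end{aligned}
\end{equation}
The errors on $\theta_{12}$ and the $pp$ flux are part of the gallium theory error. They change the scattering rates by less than $1\%$ and are neglected there. With no splitting, $r^TC^{-1}r=0.08$.

The Cauchy--Schwarz inequality gives $r^TC^{-1}r\ge r_k^2/C_{kk}$ for each $k$. Also, the global minimum of $\chi^2$ cannot exceed its value at zero splitting. Hence
\begin{equation}
\label{eq:q}
\Delta\chi^2\ge q\equiv q_X+q_B+\max\{q_G,q_7\},
\end{equation}
with
\begin{equation}
\begin{aligned}
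q_X&=\frac{(0.76+D_X)^2}{0.0590+0.0196(1-D_X)^2}-7.35,\\
q_B&=\left[(2.9+D_B)^2-2.9^2\right]/200,\\
q_G&=(1.0+D_G)^2/13.12-0.08,\\
q_7&=(0.4+D_7)^2/9.96-0.08 .
\end{aligned}
\end{equation}
Each $q_k$ increases with its deficit. Inserting Eq.~\eqref{eq:D1} therefore gives a lower bound on $\Delta\chi^2$ that depends on $\delta m_1^2$ alone, and so survives profiling over the other two splittings. Equation~\eqref{eq:D2} does the same for $\delta m_2^2$. As in Ref.~\cite{Leone}, a value is excluded at $2\sigma$ when $\Delta\chi^2>4$.

\begin{table*}[t]
\caption{\label{tab:edge}Conversion probabilities and contributions to Eq.~\eqref{eq:q} near the lower edges of the excluded ranges. In all rows $q_G>q_7$.}
\begin{ruledtabular}
\begin{tabular}{lcccccccccc}
Split state&$\delta m^2/10^{-13}\,\mathrm{eV}^2$&$a$&$S_X$&$S_G$&$S_B$&$s$&$q_X$&$q_G$&$q_B$&$q$\\ \hline
$\nu_1$&5.3&0.1005&0.1357&0.0971&0.0665&0.0135&2.34&1.31&0.41&4.06\\
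$\nu_1$&5.9&0.1118&0.1650&0.1192&0.0819&0.0167&2.90&1.84&0.56&5.30\\
$\nu_1$&7.0&0.1327&0.2234&0.1647&0.1140&0.0235&4.07&3.20&0.96&8.23\\
$\nu_2$&12&0.2274&0.5146&0.4256&0.3096&0.0680&2.65&1.16&0.74&4.55\\
All three&4.7&0.0891&0.1085&0.0770&0.0525&0.0106&2.46&1.23&0.44&4.13
\end{tabular}
\end{ruledtabular}
\end{table*}

\begin{table*}[t]
\caption{\label{tab:scan}Lower bounds valid throughout each interval of $a$. A dash means that zero is used. The last column gives the bound applied to $S_X$ and $S_G$. Bound (i) is always used for $S_B$ and $s$.}
\begin{ruledtabular}
\begin{tabular}{llcccccc}
Split state&Interval of $a$&$S_X$&$S_G$&$S_B$&$s$&$q$&Bound\\ \hline
$\nu_1$&0.1005--0.17&0.1357&0.0971&0.0665&0.0135&4.0&(i)\\
&0.17--0.50&--&0.25&--&--&5.9&(i)\\
&0.50--2.0&--&--&--&0.30&11&\\
&$\ge2.0$&--&0.27&--&--&6.8&(ii)\\ \hline
$\nu_2$&0.2274--0.35&0.48&0.42&0.30&0.06&4.2&(i)\\
&0.35--0.70&0.41&0.53&0.62&0.15&6.3&(i)\\
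&0.70--2.0&--&--&--&0.52&4.1&\\
&2.0--2.1&0.34&--&--&0.42&4.6&(ii)\\
&2.1--2.4&0.41&0.31&--&0.12&2.9&(iii)\\
&2.4--2.65&0.44&0.35&--&--&2.9&(iii)\\
&2.65--3.0&0.49&0.44&0.30&--&4.2&(iii)\\
&3.0--3.3&0.47&0.41&0.50&0.11&5.2&(iii)\\
&3.3--3.8&0.40&--&--&0.40&4.7&(ii)
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab:edge} evaluates $q$ at the lower edges, and Table~\ref{tab:scan} covers the ranges above them. In applying Eq.~\eqref{eq:phase} to an interval, we take $R$ at its left end and the largest value of $\max\{\cos\phi,0\}$ on it.

The last $\nu_1$ row of Table~\ref{tab:scan} uses Eq.~\eqref{eq:avg} with $a$ reduced by $2\%$. It then holds at every point of the Earth's orbit, and hence for any distribution of exposure in time. In the other rows the orbit is a small correction. Averaging over whole years multiplies $\cos2au$ by $J_0(0.033\,au)$, and the mean XENONnT baseline can differ from $1\,$AU by up to $1.7\%$. We estimate that these effects move the lower edges by at most $1\%$, and $q$ by less than $0.2$ in the $\nu_2$ rows with $a>2$.

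For any values of the other two splittings, we thus exclude at $2\sigma$
\begin{equation}
\label{eq:res1}
5.3\times10^{-13}\,\mathrm{eV}^2\le\delta m_1^2\le10^{-9}\,\mathrm{eV}^2 ,
\end{equation}
and likewise
\begin{equation}
\label{eq:res2}
\begin{aligned}
1.2\times10^{-12}\,\mathrm{eV}^2&\le\delta m_2^2\le1.1\times10^{-11}\,\mathrm{eV}^2,\\
1.4\times10^{-11}\,\mathrm{eV}^2&\le\delta m_2^2\le2.0\times10^{-11}\,\mathrm{eV}^2 .
\end{aligned}
\end{equation}
In the window between the last two intervals we establish only $\Delta\chi^2\ge2.9$. At $\delta m_2^2=1.5\times10^{-11}\,\mathrm{eV}^2$, where $a=2.843$, we have $S_X\ge0.53$, $S_G\ge0.51$, $S_B\ge0.69$ and $s\ge0.02$. These give $q\ge2.7+1.4+2.9=7.0$.

A common splitting is excluded from $4.7\times10^{-13}\,\mathrm{eV}^2$ upward. Every $\sin^2au_j$ increases between the last row of Table~\ref{tab:edge} and $a=0.1005$, and Eq.~\eqref{eq:res1} applies from there on.

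The second row of Table~\ref{tab:edge} compares our treatment of XENONnT with the spectral fit. We find $q_X=2.9$ where Ref.~\cite{Leone} finds $4.0$. The rate approximation is thus the weaker of the two at this point, as expected when the deficit is largest at low recoil energy. We can match the spectral result there by multiplying $D_X$ by $0.151/0.113$. Keeping that factor at $\delta m_1^2=4.9\times10^{-13}\,\mathrm{eV}^2$ gives $q=2.74+1.03+0.32\simeq4.1$. A combination with the full spectrum should therefore reach about $4.9\times10^{-13}\,\mathrm{eV}^2$. This figure is an extrapolation, and Eq.~\eqref{eq:res1} does not rely on it.

\section{Discussion}

Equation~\eqref{eq:res1} contains the interval excluded in Ref.~\cite{Leone} and extends it at both ends. Large values of $\delta m_1^2$ were already disfavored by earlier solar fits~\cite{GHJ,AF}. What is new is the lower edge, and an argument for the whole range that allows the other splittings to vary and needs no time-resolved exposure.

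The gain in sensitivity is larger than the $10\%$ shift of the edge suggests, because both limits benefit from the XENONnT excess. If every measurement equaled its standard prediction, the XENONnT rate alone would reach about $1.7\times10^{-12}\,\mathrm{eV}^2$, and the combination about $7.4\times10^{-13}\,\mathrm{eV}^2$.

Most of the excluded region survives even if the excess is an unmodeled background such as ${}^{14}$C. Dropping $q_X$ from Tables~\ref{tab:edge} and~\ref{tab:scan} still excludes $\delta m_1^2\ge7.0\times10^{-13}\,\mathrm{eV}^2$ and $1.9\times10^{-12}\le\delta m_2^2/\mathrm{eV}^2\le1.0\times10^{-11}$. Both improve on Refs.~\cite{GHJ,AF}.

The precise edge in Eq.~\eqref{eq:res1} does depend on the inputs. It moves to about $6.0\times10^{-13}\,\mathrm{eV}^2$ if the XENONnT flux $(10.2\pm2.0)\times10^{10}\,\mathrm{cm^{-2}s^{-1}}$~\cite{XENON} is used with a fixed error, a choice that would also weaken the limit of Ref.~\cite{Leone}. It moves by the same amount if the gallium prediction is raised to $67.5\,$SNU. Even then, gallium and Borexino add about $0.9$ to the spectral $\Delta\chi^2$ at $5.9\times10^{-13}\,\mathrm{eV}^2$. We have left out PandaX-4T~\cite{PandaX}, whose central flux is also high~\cite{Amaral} and would increase $q$.

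The constraint on the second pair bears most directly on lepton-number violation. At leading order $\delta m_i^2=2m_i|M_{ii}|$, where $M$ is the singlet Majorana mass matrix in the Dirac mass basis~\cite{GHJ}. In the normal ordering $m_1$ may be arbitrarily small, whereas $m_2\ge8.6\,$meV. The lower edge of Eq.~\eqref{eq:res2} then corresponds to $|M_{22}|\le7\times10^{-11}\,$eV, compared with $1.2\times10^{-9}\,$eV for the limit of Ref.~\cite{AF}.

We have not closed the window near $1.3\times10^{-11}\,\mathrm{eV}^2$. Ansarifard and Farzan exclude $\delta m_2^2>2\times10^{-11}\,\mathrm{eV}^2$, and their analysis of the ${}^7$Be seasonal variation rules out $(0.6$--$1.3)\times10^{-11}\,\mathrm{eV}^2$~\cite{AF}. Above our lower edge, only $(1.3$--$1.4)\times10^{-11}\,\mathrm{eV}^2$ escapes both analyses. However, our likelihood omits the ${}^8$B, chlorine, $pep$ and seasonal data, some of which mildly favor $\delta m_2^2\sim10^{-11}\,\mathrm{eV}^2$. These data are insensitive to splittings near our lower edges, but a global fit could reduce the significance of the second interval in Eq.~\eqref{eq:res2}. Such a fit, including the XENONnT spectrum, is the natural next test of the remaining window.

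\end{document}
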